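\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Continuation of CR maps as correspondences]{A short proof of the
continuation of CR maps as holomorphic correspondences.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

A holomorphic map sending one real-analytic CR manifold into another
can often be continued far beyond the set where it is given. The first
example is Poincar\'e's theorem \cite{po} on local maps of the sphere
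in $\C^2$. Pinchuk \cite{pi} continued maps into spheres along
arbitrary paths in a strictly pseudoconvex real-analytic hypersurface.
When both manifolds are algebraic one expects the map to be algebraic.
This was proved by Webster \cite{w} for Levi non-degenerate
hypersurfaces, and in great generality by Baouendi, Ebenfelt and
Rothschild \cite{ber} and by Zaitsev \cite{z2}.

If only the target is algebraic, the natural substitute for an
algebraic map is a holomorphic correspondence. Shafikov \cite{sh}
treated compact hypersurfaces. Hill and Shafikov \cite{hs} showed that
a non-degenerate germ of a CR map from a minimal real-analytic
manifold $M$ of any codimension into an essentially finite algebraic
manifold $M'$ of the same CR dimension continues along $M$ as a
correspondence. More recently Mir and Zaitsev \cite{mz} obtained
meromorphic continuation for maps into spheres of any dimension.

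In this paper we give a short proof of the continuation theorem of
\cite{hs}, locally and along simply connected subsets of $M$, in every
codimension. The original proof builds analytic sets inductively over
neighborhoods of Segre sets, and must control the connected components
of Segre varieties at each step. It then uses Chow varieties and a
monodromy theorem for correspondences. We need none of this. We only
keep track of the fact that certain germs satisfy polynomial equations.

The theorems of \cite{hs} also assert that the correspondence takes $M$
into $M'$ and, under further hypotheses, that it is finite and splits.
We prove these assertions when $M$ has CR codimension one. In higher
codimension the inclusion in \cite[Theorem~2.1]{hs} is false, and we
prove a corrected version. The proof of \cite[Theorem~2.2]{hs} relies on
that inclusion. \emph{In CR codimension at least two we obtain the
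additional conclusions of that theorem only when the correspondence has
no point of indeterminacy on $M$. We have not been able to decide
whether its hypotheses exclude such points.}

The results are stated in Section 2, and Section 3 fixes the notation.
Local continuation is proved in Section 4 and continuation along $M$ in
Section 5. Section 6 contains the examples.

\section{Statement of Results.}

\subsection{Analytic continuation}
Throughout, $M$ is a connected real-analytic CR manifold of type
$(m,d)$, $m,d>0$, minimal at every point and generically embedded in a
complex manifold $X$ of dimension $n=m+d$. The target $M'\subset\PP^N$
is a compact smooth real-algebraic generic submanifold of type
$(m,d')$, essentially finite at every point. As in \cite{hs}, it is a
connected component of the zero set $V$ of finitely many real
polynomials. Near each point of $M'$, some $d'$ of them, with
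independent complex differentials, define $M'$. Let $\Sigma'$ be the
set of points of $M'$ near which the Segre map is not injective.

A \emph{holomorphic correspondence} $F:U\to\PP^N$ is an analytic set
$A\subset U\times\PP^N$ of pure dimension $n$. Its projections are
denoted by $\pi$ and $\pi'$, and $F=\pi'\circ\pi^{-1}$. It
\emph{extends} a germ $f$ if $A$ is irreducible and contains the graph
of $f$. The points $z$ for which $F(z)$ is infinite are the
\emph{points of indeterminacy}. They form an analytic set of
codimension at least two. We call $F$ \emph{finite} if $\pi$ and $\pi'$
have discrete fibres, so that they have finite fibres over compact
subsets of $U$. It \emph{splits} at $q$ if near $q$ it is a finite
union of holomorphic maps.

\begin{theorem}\label{t0}
Let $\omega\subset M$ be a connected open set, and $f:\omega\to M'$ a
real-analytic CR map such that $df:H_pM\to H_{f(p)}M'$ is an
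isomorphism for some $p\in\omega$. Then every $q\in\partial\omega$ has
a neighborhood $U_q\subset X$ to which $f$ extends as a holomorphic
correspondence $F$. For $z\in U_q\cap M$ the set $F(z)$ meets $M'$, and
it lies in $V$ unless $z$ is a point of indeterminacy. If $d=1$, then
$F(U_q\cap M)\subset M'$.
\end{theorem}

As in the proof given in \cite{hs}, what is extended is the germ of $f$
at a point of $\omega$ close to $q$. This point may be prescribed.

\begin{theorem}\label{t1}
Let $M_1\subset M$ be a simply connected open set and $p\in M_1$. Let
$f:(X,p)\to\PP^N$ be a holomorphic germ sending $M$ into $M'$, with
$df$ injective on $H_zM$ for almost all $z\in M$ near $p$.
\begin{enumerate}
\item $f$ extends as a holomorphic correspondence $F$ to a neighborhood
$U$ of $M_1$. For $z\in M_1$ the set $F(z)$ meets $M'$, and it lies in
$V$ unless $z$ is a point of indeterminacy.
\end{enumerate}
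Suppose that $d=1$, or that $F$ has no point of indeterminacy on $M_1$.
Then:
\begin{enumerate}
\item[(2)] $F(M_1)\subset M'$.
\item[(3)] If $M$ is essentially finite and $f$ has generic rank $n$,
then $F$ is finite after shrinking $U$, and it splits at each point of
$M_1\setminus F^{-1}(\Sigma')$.
\end{enumerate}
\end{theorem}

Part (1) needs neither essential finiteness of $M$, nor $d'\ge d$, nor
relative compactness of $M_1$, all of which are assumed in
\cite[Theorem~2.2]{hs}. Examples \ref{e1} and \ref{e2} show that the
description of the values of $F$ in Theorem \ref{t0} cannot be replaced
by $F(U_q\cap M)\subset M'$. In \cite{hs} finiteness is defined by
requiring finite rather than discrete fibres. Example \ref{e4} shows
that for general $M_1$ only discreteness can hold.

\subsection{The method}
The complexification of $M$ carries two foliations, on whose leaves $f$
and $\bar f$ respectively are constant. By reflection, the derivatives
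of $f$ are algebraic over those of $\bar f$, and conversely. So flowing
along either foliation for a fixed time leaves $f$ algebraic over
functions that are holomorphic in the time variables. By minimality,
such flows fill a fixed neighborhood of a point. This gives the local
theorem. For the global one we show that $f$ is algebraic over a field
of single-valued functions, to which the ordinary monodromy theorem
applies.

Most of the ingredients have a history. Iterated reflection comes from
\cite{ber,z2}, and its description by flows from Merker \cite{me}.
Algebraic dependence over fields of functions was used by Coupet,
Pinchuk and Sukhov \cite{cps}, and was iterated along Segre maps by
Lamel and Mir \cite{lm}. Chains that return to their starting point
appear in \cite{z1,ber2} and in \cite{mz}, which is the work closest to
Section 4. We avoid the jet parametrization and the singular implicit
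function theorem used in \cite{mz}. Lemma \ref{min}(a) is Krener's
argument \cite{kr}. For the use of Lemma \ref{min}(b) compare
\cite{es}, and for loops as in Lemma \ref{loop} compare \cite{hz}. The
single-valued functions take the place of the complete correspondences
of \cite{hs}, and the dimension count in the proof of (3) is adapted
from \cite[Section 5]{hs}.

\section{Complexification, minimality and algebraic germs.}

Fix $q\in M$ and coordinates $Z=(z,w)\in\C^m\times\C^d$ centred at $q$
with $H_qM=\{dw=0\}$. Let $\rho(Z,\bar Z)=0$ be $d$ local defining
equations of $M$. Then
\[
 \cM=\{(Z,\zeta):\rho(Z,\zeta)=0\},\qquad \zeta=(\chi,\tau),
\]
is a complex manifold of dimension $r=2m+d$, which contains $M$ as the
totally real submanifold $\zeta=\bar Z$. We take $\cM$ connected and so
small that both $(z,\zeta)$ and $(Z,\chi)$ are coordinates on it. A
germ $u(Z)$ and its conjugate $\bar u(\zeta)=\overline{u(\bar\zeta)}$
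are both regarded as germs on $\cM$. A \emph{standard neighborhood} is
a set $\cN=\{|Z|<\epsilon,\ |\chi|<\epsilon\}\subset\cM$ with
$\epsilon$ small. Its \emph{base} is the ball $U=\{|Z|<\epsilon\}$. The
set $M\cap U$ is connected and lies in $\cN$.

The Segre variety $Q_Z=\{W:(W,\bar Z)\in\cM\}$ is a connected graph of
dimension $m$, and $W\in Q_Z$ if and only if $Z\in Q_W$. Essential
finiteness at $q$ means that $q$ is isolated in $\{Z:Q_Z=Q_q\}$. Since
the local ring is Noetherian, $q$ is then isolated among the points $Z$
for which $Q_Z$ and $Q_q$ have the same $l$-jet at $q$, if $l$ is
large. It follows that the Segre map $Z\mapsto Q_Z$ is finite-to-one
near $q$.

Primes denote the same objects for $M'$, except that
$\cM'\subset\PP^N\times\PP^N$ is the whole algebraic set obtained by
complexifying the equations of $V$. Near the points $(p',\bar p')$,
$p'\in M'$, it is the complexification just described.

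Let $L_j=\partial/\partial z_j$ in the coordinates $(z,\zeta)$, and
$\bar L_j=\partial/\partial\chi_j$ in the coordinates $(Z,\chi)$. The
flow of $L_j$ fixes $\zeta$ and that of $\bar L_j$ fixes $Z$. For
real-analytic manifolds minimality is equivalent to finite type
\cite[\S1.5]{book}: these fields and their iterated brackets span the
tangent space of $\cM$. We may assume that they do so at every point.

\begin{lemma}\label{min}
{\rm(a)} There are $Y_1,\dots,Y_r$ among the $L_j,\bar L_j$ such that,
for
\[
 \Phi_t=\exp(t_rY_r)\circ\dots\circ\exp(t_1Y_1),\qquad
 \delta(t,x)=\det\frac{\partial\Phi_t(x)}{\partial t},
\]
the germ $\delta(\cdot,0)$ at $t=0$ is not identically zero.

{\rm(b)} If $E$ and $E^*$ are complex hypersurfaces in the $Z$-space and
the $\zeta$-space, their preimages in $\cM$ have no common irreducible
component.

{\rm(c)} If $U\subset X$ is open, $M\cap U$ is connected and
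$E\subset U$ is a complex hypersurface, then $(M\cap U)\setminus E$ is
connected and dense in $M\cap U$.
\end{lemma}

\begin{proof}
No submanifold of positive codimension is tangent to all the $L_j$ and
$\bar L_j$, since it would be tangent to their brackets.

For (a), suppose that the first $k<r$ flows give a map of rank $k$ at
arbitrarily small $t$. Near such a $t$ its image is a $k$-dimensional
submanifold. One of the fields is not tangent to it, and adding the
flow of that field raises the rank. For (b), all the fields would be
tangent to the regular part of a common component. For (c), the set
$M\cap E$ lies in the intersection of the preimages of $E$ and
$\bar E$, which has dimension at most $r-2$ by (b). As $M$ is totally
real in $\cM$, the real-analytic set $M\cap E$ has codimension at least
two in $M$.
\end{proof}

A germ is \emph{algebraic over} a connected complex manifold $U$ if
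each of its components is a root of a nonzero polynomial with
coefficients meromorphic in $U$. Such a germ continues along all paths
outside a hypersurface and has finitely many branches. If it has only
one branch, it is meromorphic in $U$. For a germ with values in
$\C^N$, the closure in $U\times\PP^N$ of the graphs of the branches is
an irreducible component of the set defined by the polynomial
equations. Thus \emph{a germ algebraic over $U$ extends to $U$ as a
holomorphic correspondence}.

We also use standard facts about analytic sets \cite{lo}: the proper
mapping theorem, normalization, and the analyticity of the set of
points that are not isolated in their fibre under a holomorphic map.

\section{Local continuation.}

Let $f$ be a holomorphic germ at $p\in M$ that sends $M$ into $M'$,
with $df$ injective on $H_pM$. Choose affine coordinates
$Z'=(z',w')\in\C^m\times\C^{d'}$ near $f(p)$ so that $g=z'\circ f$ has
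$dg$ injective on $H_pM$. Keeping these coordinates fixed, we call a
germ at any point of $M$ \emph{admissible} if it has the same
properties.

The pair $(f,\bar f)$ sends $\cM$ into $\cM'$, and $x_0=(p,\bar p)$ to
a point $x_0'$. The functions $(Z,\bar g)$ are coordinates on $\cM$
near $x_0$. Since the CR dimensions agree, $(Z',\chi')$ are coordinates
on $\cM'$ near $x_0'$. In these coordinates put
\[
 D_j=\partial/\partial\bar g_j,\qquad D_j'=\partial/\partial\chi_j'.
\]
Then $(f,\bar f)$ takes $D_j$ to $D'_j$. By Cramer's rule, $D_j$ is a
combination of the $\bar L_i$ with coefficients rational in the
functions $\bar L_i\bar g_k$, and $D'_j$ has rational coefficients
regular at $x_0'$. Inside the field of meromorphic germs at $x_0$ let
\[
 K=\C\bigl(D^\beta\bar f:\ |\beta|\ge0\bigr).
\]

\begin{lemma}\label{refl}
The components of $f$ are algebraic over $K$, and those of $\bar f$ are
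algebraic over $\C(f,\bar g)$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\cM'$ be the Zariski closure of the image of
$(f,\bar f)$. It is irreducible, with function field $\C(f,\bar f)$.
Let $T$ be a rational map regular at $x_0'$, such that $x'_0$ is
isolated in its fibre in $\cM'$. By the theorem on the dimension of
fibres, $T(\Gamma)$ has the same dimension as $\Gamma$. Hence
$\C(f,\bar f)$ is algebraic over the field generated by $T(f,\bar f)$.

For the second assertion take $T=(Z',\chi')$. For the first take
$T=(D'^\beta\zeta')_{|\beta|\le l}$. Its fibre through $x_0'$ consists
of the points $(Z',\overline{f(p)})$ such that $Q'_{Z'}$ and
$Q'_{f(p)}$ have the same $l$-jet at $f(p)$. For large $l$, essential
finiteness makes $x_0'$ isolated in this fibre.
\end{proof}

The field generated by $\cO(\cM)$ and all the derivatives
$\partial^\alpha\bar f(\zeta)$ contains $K$. It is closed under
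differentiation, and so is its algebraic closure in the field of germs.
Therefore:
\begin{equation}\label{R}
\parbox{0.8\textwidth}{\emph{Every derivative of $f$ is algebraic over
the field generated by $\cO(\cM)$ and the derivatives of $\bar f$. The
same holds with $f$ and $\bar f$ interchanged.}}
\end{equation}

\begin{proposition}\label{loc}
Every $q\in M$ has a neighborhood $U$, depending only on $M$, such that
each admissible germ at each point of $M\cap U$ is algebraic over $U$.
\end{proposition}

\begin{proof}
Let $\Delta\subset\C^r$ be a small polydisc about $0$ such that
\[
 \Psi(s,t,x)=\Phi_s^{-1}(\Phi_t(x)),
\]
a composition of $2r$ flows, is defined in $\cM$ for $s,t\in\Delta$ and
$x$ near $0$. By Lemma \ref{min}(a) there is $t^0\in\Delta$ with
$\delta(t^0,0)\ne0$. The implicit function theorem gives a ball
$\Delta_0$ about $t^0$ and a standard neighborhood $\cN$ such that
$\delta\neq0$ on $\Delta_0\times\cN$ and the equation
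\begin{equation}\label{ift}
 \Phi_t(x)=\Phi_s(y)
\end{equation}
has a holomorphic solution $t=\sigma(s,x,y)\in\Delta$ on
$\Delta_0\times\cN\times\cN$, with $\sigma(s,x,x)=s$. Let $U$ be the
base of $\cN$. Let $f$ be admissible at $p\in M\cap U$, and let
$\cW\subset\cN$ be a connected neighborhood of $x_0$ on which $f$ and
$\bar f$ are holomorphic.

We claim that all derivatives of $f$ and $\bar f$, composed with $\Psi$
and regarded as germs at $(0,0,x_0)$, are algebraic over the ring
$\cO(\Delta\times\Delta\times\cW)$. Add the flows one at a time. With
no flow the claim is trivial. If the new flow is that of some
$\bar L_j$, it fixes $Z$, so the composed derivatives of $f$ do not
change. By \eqref{R}, the composed derivatives of $\bar f$ are
algebraic over these and the composed elements of $\cO(\cM)$, and the
latter belong to our ring. (Composition with a submersion preserves
algebraic dependence.) For the flow of $L_j$ interchange $f$ and
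$\bar f$. This proves the claim.

Thus a given component $f_j$ satisfies, near $(0,0,x_0)$, an equation
\[
 P\bigl(s,t,x;f_j(\Psi(s,t,x))\bigr)=0,
\]
where $P$ is a nonzero polynomial in the last variable with
coefficients in $\cO(\Delta\times\Delta\times\cW)$. Fix $x$ close to
$x_0$ for which $P(\cdot,\cdot,x;\cdot)\not\equiv0$. The set
$\Delta^*=\{s\in\Delta:\delta(s,x)\ne0\}$ is connected and dense in
$\Delta$, and contains $\Delta_0$. Equation \eqref{ift} defines
$t=\sigma(s,x,y)$, with $\sigma(s,x,x)=s$, for all $(s,y)$ in a
neighborhood of $\Delta^*\times\{x\}$. For small $s\in\Delta^*$ and $y$
near $x$ we have $\Psi(s,\sigma,x)=y$, and so
\begin{equation}\label{P}
 P\bigl(s,\sigma(s,x,y),x;f_j(y)\bigr)=0.
\end{equation}
By the identity theorem, \eqref{P} holds near all of
$\Delta^*\times\{x\}$, and in particular near $\Delta_0\times\{x\}$.

The coefficients of \eqref{P} are holomorphic on the whole of
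$\Delta_0\times\cN$. They are not all zero, because
$(s,y)\mapsto(s,\sigma)$ is locally biholomorphic. Write $y=(Z,\chi)$
and fix $s$ and $\chi$ generically, with $\chi$ close to its value at
$x$. We obtain a nontrivial equation for $f_j(Z)$ with coefficients in
$\cO(U)$.
\end{proof}

This already gives the correspondence in Theorem \ref{t0}. Its values
are discussed in the next section.

\section{Continuation along $M$.}

\subsection{Single-valued functions}

\begin{lemma}\label{loop}
Let $\cN$ be a standard neighborhood with base $U$, and let $U_1$ be a
connected open set such that $\zeta\in\bar U_1$ on $\cN$, the bar
denoting conjugation. Let $a(Z)$ and $b(\zeta)$ be vector-valued germs
algebraic over $U$ and $\bar U_1$. If they satisfy a polynomial
relation with coefficients in $\cO(\cN)$ near a generic point of $\cN$,
then every branch of $a$ over $U$ satisfies it with the same germ $b$.
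\end{lemma}

\begin{proof}
Let $a$ and $b$ continue freely outside hypersurfaces $E$ and $E^*$,
and use the same letters for their preimages in $\cN$. Since $\cN$ is a
product of balls, the group $\pi_1(U\setminus E)=\pi_1(\cN\setminus E)$
is generated by loops of the following form: follow a path to the
vicinity of a generic point of a component of $E$, go around the
boundary of a small disc transverse to $E$, and return along the path.
By Lemma \ref{min}(b) we may take the disc disjoint from $E^*$, and we
may move the path off $E^*$. The loop is then contractible in
$\cN\setminus E^*$, so it leaves $b$ unchanged. Continue the relation
along these loops.
\end{proof}

For an admissible germ $f$ let
$k=\{u\in K: D_1u=\dots=D_mu=0\}$. The elements of $k$ are functions of
$Z$ alone.

\begin{lemma}\label{const}
{\rm(a)} The components of $f$ are algebraic over $k$.

{\rm(b)} Every $q\in M$ has a neighborhood $U$, with $M\cap U$
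connected, such that for each admissible germ at each point of
$M\cap U$ all elements of $k$ extend meromorphically to $U$.
\end{lemma}

\begin{proof}
(a) We use the classical Wronskian argument. Since $(Z,\bar g)$ are
coordinates, the $\bar g_i$ are algebraically independent over the
functions of $Z$. By Lemma \ref{refl}, for each $j$ some distinct
monomials $e_1,\dots,e_s$ in $\bar g,\bar f_j$ are linearly dependent
over the functions of $Z$. So the linear system
\[
 \sum_i c_i\,D^\beta e_i=0\qquad\text{for all }\beta
\]
has a nonzero solution. Its coefficients are in $K$, so it has a
nonzero solution in $K^s$. Take one with the fewest nonzero entries,
one of them equal to $1$. Each $D_\nu c$ is a solution with fewer
nonzero entries, hence zero. Thus $c\in k^s$, and $\bar f_j$ is
algebraic over $k(\bar g)$.

It follows by differentiation that $K$ is algebraic over $k(\bar g)$.
By Lemma \ref{refl} so is each $f_j$. Clear denominators in its
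equation and expand in monomials of $\bar g$. The coefficient of each
monomial vanishes, and this gives a nontrivial equation for $f_j$ over
$k$.

(b) Let $U_1$ be the neighborhood given by Proposition \ref{loc}, and
take $\cN$ and $U\subset U_1$ as in Lemma \ref{loop}. An element
$u\in k$ is a rational expression in finitely many derivatives of
$\bar f$, with coefficients in $\cO(\cN)$. These derivatives are
algebraic over $\bar U_1$. So $u$ is algebraic over $\cN$ and, on
fixing $\chi$ generically, over $U$. By Lemma \ref{loop} all its
branches are given by the same expression. Hence $u$ is meromorphic in
$U$.
\end{proof}

We can now construct the correspondence of Theorem \ref{t1}. Moving $p$
slightly, we may assume that $f$ is admissible. Let $u\in k$, and let
$\gamma$ be a path in $M$ starting at $p$. Divide $\gamma$ into arcs
lying in neighborhoods $U^1,\dots,U^s$ as in Lemma \ref{const}(b), each
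contained in the corresponding neighborhood of Proposition \ref{loc}.

The function $u$ extends to $U^1$. By Lemma \ref{min}(c), $f$ continues
inside $M\cap U^1$ to points arbitrarily close to the end of the first
arc. The continued germ sends $M$ into $V$, hence into the component
$M'$, and it is admissible at almost every point. The formula
expressing $u$ through the $D^\beta\bar f$ persists. So the
continuation of $u$ belongs to the field $k$ of the new germ, and it
extends to $U^2$. Repeating this, we continue $u$ meromorphically along
$\gamma$.

By the monodromy theorem each $u\in k$ extends meromorphically to a
neighborhood of $M_1$. Apply this to the finitely many coefficients of
the equations in Lemma \ref{const}(a). Then $f$ is algebraic over a
connected neighborhood $U_0$ of $M_1$, and so extends to $U_0$ as a
holomorphic correspondence.

\subsection{The values on $M$}
Let $\hat A$ be the normalization of this correspondence, and denote
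its projection to $U_0$ again by $\pi$. Let $C$ be the connected
component of $\pi^{-1}(M_1)$ containing the germ $f$. It is open and
closed in $\pi^{-1}(M_1)$, and $\pi$ is proper. We can therefore shrink
$U_0$ to a neighborhood $U$ of $M_1$, and replace $\hat A$ by its
component containing $C$, so that $\pi^{-1}(M_1)=C$. This defines $F$.
By Lemma \ref{min}(c), $f$ continues to a dense subset of $M_1$ with
values in the compact set $M'$. So $F(z)$ meets $M'$ for all
$z\in M_1$.

Let $U_q$ be a sufficiently small ball about $q\in M_1$. Each connected
component of $\pi^{-1}(U_q)$ is irreducible, maps onto $U_q$, and has
connected fibre over $q$. We call these components the \emph{sheets} at
$q$. A sheet is \emph{real} if one of its branches $\varphi$, at a
point of $M\cap U_q$, sends $M$ into $V$. In that case
$(\varphi,\bar\varphi)$ takes values in $\cM'$. Apply Lemma \ref{loop}
over a larger ball, and then its conjugate over $U_q$. We find that
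\begin{equation}\label{pairs}
 \bigl(\varphi_i(Z),\bar\varphi_j(\zeta)\bigr)\in\cM'
\end{equation}
for \emph{all} branches $\varphi_i,\varphi_j$ of the sheet. By
continuation this holds at all $(Z,\zeta)\in\cM$ near $M\cap U_q$ with
$Z,\bar\zeta$ outside a hypersurface $E$. In particular, all branches
of a real sheet send $M$ into $V$. Two sheets meeting at a point of $C$
have a common branch at nearby points of $M$. Since $C$ is connected
and the sheet containing $f$ is real, all sheets are real.

\begin{lemma}\label{inv}
Let $A\subset U_q\times\PP^N$ be the image of a sheet at $q$, and $G$
the associated correspondence. Suppose that $G(q)$ is finite or that
$d=1$. If $Z,W$ are near $q$ and $W\in Q_Z$, then
\[
 (W',\bar Z')\in\cM'\qquad\text{for all } Z'\in G(Z),\ W'\in G(W).
\]
\end{lemma}

\begin{proof}
The part of $A\times\bar A$ lying over $\cM$ is cut out by $d$
equations, so it has dimension at least $2n-d=r$ at every point. By
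\eqref{pairs} and continuity, it suffices to show that its part over
$E$ has dimension less than $r$, the case of $\bar E$ being symmetric.

If $G(q)$ is finite this is clear, because the projection to $\cM$ is
finite over a neighborhood of the origin. If $d=1$, a subset of
dimension $r=2n-1$ would contain an open piece of
$\pi^{-1}(E)\times\bar A$. Then $\rho(Z,\cdot)$ would vanish on an open
set for some $Z$, which is impossible.
\end{proof}

Taking $Z=W=q$, we get $F(q)\subset V$ whenever $F(q)$ is finite or
$d=1$. This completes the proof of Theorem \ref{t1}(1). Under the
hypothesis of (2), the image of $C$ in $\PP^N$ is a connected subset of
$V$ that meets $M'$. It therefore lies in $M'$, which proves (2).
Theorem \ref{t0} follows by taking for $M_1$ a small ball in $M$ about
$q$, and for $p$ a point of $\omega\cap M_1$.

\subsection{Finiteness and splitting}
It remains to prove (3). Let $A$ and $G$ be as in Lemma \ref{inv}. The
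set $G(q)$ is connected and lies in $M'$. Let $B\subset A$ be the
analytic set of points that are not isolated in their $\pi'$-fibre.
Since $\pi'$ has generic rank $n$, we have $B\ne A$.

Suppose that $(Z,Z')\in B$ with $Z$ near $q$, and consider the analytic
set
\[
 \Lambda=\{(W,W')\in A:(W',\bar Z')\in\cM'\}.
\]
There are distinct points $Z_\nu\to Z$ with $(Z_\nu,Z')\in A$. By
essential finiteness of $M$, infinitely many of the $Q_{Z_\nu}$ are
distinct. They converge to $Q_Z$, and by Lemma \ref{inv} they lie, near
$q$, in the analytic set $\pi(\Lambda)$. An analytic set has locally
finitely many components, so
\begin{equation}\label{big}
 \dim_W\pi(\Lambda)>m\qquad\text{for all $W\in Q_Z$ near $q$.}
\end{equation}

\emph{Case 1: $G(q)$ is finite.} Then $G(q)$ is a single point $q'$.
Shrinking $U_q$, we may assume that $\pi$ is finite and that $\pi'(A)$
lies in a small neighborhood of $q'$. Now $\pi'(\Lambda)$ lies in the
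$m$-dimensional manifold $Q'_{Z'}$, so $\Lambda$ has dimension at most
$m$ at points outside $B$. Put $\Sigma=\pi(B)$. By \eqref{big},
$Z\in\Sigma$ implies $Q_Z\subset\Sigma$ near $q$. Thus on $\cM$, near
the origin, the conditions $Z\in\Sigma$ and $\bar\zeta\in\Sigma$ are
equivalent, and they are preserved by the flows of all the $L_j$ and
$\bar L_j$. If $q\in\Sigma$, Lemma \ref{min}(a) shows that $\Sigma$ has
interior points. This is impossible, since $\dim B<n$. Hence
$(q,q')\notin B$.

\emph{Case 2: $d=1$.} Let $q'\in G(q)$. If $(q,q')\in B$, then
\eqref{big} gives $\dim\Lambda=n$, so $\Lambda=A$. Then $\pi'$ sends a
neighborhood of $(q,q')$ into $Q'_{q'}$, which contradicts its generic
rank. So $\pi'$ is finite at $(q,q')$. The hypersurface $\pi^{-1}(Q_q)$
of $A$ passes through this point, and its image under $\pi'$ is an
$m$-dimensional germ at $q'$. By Lemma \ref{inv} this germ lies in
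$Q'_{Z'}$ for every $Z'\in G(q)$ near $q'$, so these Segre varieties
coincide. By essential finiteness of $M'$, the point $q'$ is isolated
in the connected set $G(q)$. Thus $G(q)=\{q'\}$.

In both cases every point of the graph of $F$ over $M_1$ is isolated in
its fibres under both projections. The points where this fails form a
closed set. After removing its projection from $U$, the correspondence
$F$ is finite.

Finally, suppose that $q'\notin\Sigma'$. For $Z$ near $q$ the set
$G(Q_Z)$ has dimension $m$. By Lemma \ref{inv} it lies in $Q'_{Z'}$ for
every $Z'\in G(Z)$, so all values of $G$ at $Z$ have the same Segre
variety. They are therefore equal, and $G$ is a holomorphic map near
$q$. If $q\notin F^{-1}(\Sigma')$, this applies to every sheet at $q$,
and $F$ splits. Theorem \ref{t1} is proved. \qed

\section{Examples.}

In the first three examples
\[
 M=\{(z,w)\in\C^2\times\C^2:\ \im w_1=|z_1|^2,\ \im w_2=|z_2|^2\}.
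\]
This manifold has type $(2,2)$, and is minimal and essentially finite.
The functions $u_j=z_j/w_j$ and $v_j=-1/w_j$ satisfy $\im v_j=|u_j|^2$
on $M$.

\begin{example}\label{e1}
Let $M'=V\subset\PP^3$ be the sphere with affine equation
$\im v=|u_1|^2+|u_2|^2$, and let
\[
 f=(u_1,u_2,v_1+v_2)=[\,w_1w_2:z_1w_2:z_2w_1:-w_1-w_2\,].
\]
The homogeneous components have no common zero on $M\setminus\{0\}$. So
$f$ is a real-analytic CR map from $\omega=\{Z\in M:0<|Z|<1\}$ to $M'$.
Its differential is an isomorphism of holomorphic tangent spaces
wherever $w_1w_2\ne0$, and all hypotheses of \cite[Theorem~2.1]{hs}
hold at $q=0$.

Given $(u,v)\in\C^3$, put $v_1=\lambda$ and $v_2=v-\lambda$. The
corresponding point $Z(u,v,\lambda)$ is sent by $f$ to $(u,v)$, and it
tends to $0$ as $\lambda\to\infty$. Hence every correspondence
extending $f$ to a neighborhood of $0$ has
\[
 F(0)=\PP^3\not\subset M'.
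\]
The step of \cite{hs} that fails is the invariance of Segre varieties
under $F$ (property (iii) in Section 4 there), which is used also at
points of indeterminacy. For a different example of indeterminacy on a
CR manifold, with a singular target, see \cite{im}.
\end{example}

\begin{example}\label{e2}
Compose this map with a Cayley transform to get a map $\varphi$ into
the unit sphere of $\C^3$, and let
$f=(\varphi_1,\varphi_2,\sqrt{2+\varphi_3})$. It sends $\omega$ into
one of the two components $M'$ of
\[
 \{\xi\in\C^3:|\xi_1|^2+|\xi_2|^2+|\xi_3^2-2|^2=1\}.
\]
For large $\lambda$, the map $Z(u,v,\lambda)$ lifts a small loop around
$\{\varphi_3=-2\}$ into any given neighborhood of $0$. So $F$ contains
both square roots, and $F(z)$ meets the other component for every
$z\in M$ near $0$. Thus $V$ cannot be replaced by $M'$ in Theorem
\ref{t0}, even away from the points of indeterminacy.
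\end{example}

\begin{example}\label{e3}
Let $s=-1/(v_1-v_2)$. The birational map $f=(u_1,u_2,v_1+v_2,s)$ sends
$M$, where it is defined, into
\[
 M'=\{(u,v,s)\in\C^4:\ \im v=|u_1|^2+|u_2|^2,\ \
 \im s=|s|^2(|u_1|^2-|u_2|^2)\}.
\]
This manifold is smooth, algebraic, generic, essentially finite and of
type $(2,2)$, but it is not compact. As before,
$F(0)\supset\C^3\times\{0\}$. So any proof that the hypotheses of
\cite[Theorem~2.2]{hs} exclude indeterminacy when $d\ge2$ must make
real use of the compactness of $M'$.
\end{example}

\begin{example}\label{e4}
Let $\alpha>0$ be irrational, $M=\{|z|^2+|w|^{2\alpha}=1,\ w\ne0\}$ in
$\C^2$, and $f=(z,w^\alpha)$, a germ of a map into the unit sphere.
Choose distinct integers $k_\nu$ so that the numbers
$\theta_\nu=2\pi k_\nu/\alpha$ decrease to $0$ modulo $2\pi$, and put
$p_\nu=(0,e^{i\theta_\nu})$. Join $p_\nu$ to $p_{\nu+1}$ in $M$ by an
arc along which $\arg w$ changes by $\theta_{\nu+1}-\theta_\nu$. Let it
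run radially in $z$ out to $|z|=1/2$, wind there with $\arg z$ strictly
monotone in $(\frac1{\nu+1},\frac1\nu)$, and return radially. These
arcs form an embedded ray, and a thin neighborhood $M_1$ of it is
simply connected and relatively compact in $M$. The continuation of $f$
along the ray sends all the $p_\nu$ to the same point. So the fibres of
$\pi'$ are discrete but need not be finite.
\end{example}

\end{document}
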